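\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Transverse isotopies and infinite collections of orbits]{Transverse isotopies and infinite collections of orbits in Foliated Brouwer Theory}
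\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a Brouwer homeomorphism and $\F$ a foliation of the plane by Brouwer lines of $f$. Schuback proved that each orbit lies on a proper line transverse to $\F$, and that for finitely many orbits and generic $\F$ these lines can be chosen with minimal pairwise intersections. We strengthen both results. First, there is an isotopy from the identity to $f$ all of whose trajectories are transverse to $\F$. It provides proper transverse lines for all orbits at once, continuously and equivariantly. On surfaces, this turns transversality up to homotopy, in the sense of Le Calvez, into actual transversality. Second, we give a necessary and sufficient condition for the lines of an infinite discrete collection of orbits to be put in minimal position. The condition holds for the lifts of finitely many periodic orbits of a surface homeomorphism, and it can fail even when $f$ is conjugate to a translation.
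\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Brouwer homeomorphism} is a homeomorphism $f$ of $\R^2$ that preserves orientation and has no fixed point. By the work of Brouwer \cite{Br}, all orbits of such a map are closed and discrete, and the plane is covered by \emph{Brouwer lines}. These are the oriented, properly embedded lines $\lambda$ whose left side $L(\lambda)$ and right side $R(\lambda)$ satisfy
$$f\bigl(\overline{L(\lambda)}\bigr)\subset L(\lambda)\qquad\text{and}\qquad f^{-1}\bigl(\overline{R(\lambda)}\bigr)\subset R(\lambda).$$
Foliated Brouwer Theory starts from the following theorem.

\begin{theorem*}[Le Calvez \cite{LC04,LC05}]
Let $G$ be a group, possibly trivial, of orientation-preserving homeomorphisms that acts freely and properly discontinuously on $\R^2$ and commutes with $f$. Then there is a $G$-invariant oriented foliation $\F$ of the plane by Brouwer lines of $f$.
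\end{theorem*}

One calls $\F$ a \emph{transverse foliation} of $f$. Every point is joined to its image by a path that crosses the leaves from right to left, and concatenating such paths along an orbit gives a \emph{transverse trajectory}. These trajectories are the basic objects of Forcing Theory \cite{LCT}. They are chosen one at a time, and they need not be properly embedded.

Schuback \cite{S1} showed that every orbit has a \emph{proper} transverse trajectory. His main structural result concerns a finite collection $\OO$ of orbits for which $\F$ is \emph{generic}, meaning that no leaf meets two orbits of $\OO$. It provides proper transverse trajectories that are pairwise disjoint, except that two orbits with a \emph{weak $\F$-transverse intersection} have trajectories meeting in one point \cite[Theorem C]{S1}. He applied these methods to Handel's Homotopy Brouwer Theory \cite{Ha} in \cite{S2}, and to the Le Roux index in \cite{S3}. These works deal with finitely many orbits.

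Two problems remain. The first is whether the trajectories of all orbits can be chosen together, as the trajectories of an isotopy. Le Calvez's theorem only says that the trajectories of an isotopy are \emph{homotopic} to transverse paths. Connery-Grigg obtained actual transversality for certain foliations built from the Floer theory of non-degenerate Hamiltonian isotopies, and asked whether it can be achieved for homeomorphisms \cite[\S6.4.1]{CG}. The second problem is what happens to minimal position for infinitely many orbits. This case arises as soon as a periodic orbit on a surface is lifted to the universal cover. We address both problems.

\subsection*{Description of the results}
Throughout, $f$ is a Brouwer homeomorphism and $\F$ is any transverse foliation of $f$. A collection $\OO$ of orbits is \emph{discrete} if its union meets each compact set in a finite set. A \emph{system} for $\OO$ is a locally finite family $\{\Gamma_O\}_{O\in\OO}$, where $\Gamma_O$ is a proper transverse trajectory of $O$.

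\begin{thmx}\label{thmA}
There is an isotopy $(f_t)_{t\in\R}$ of the plane, with $f_0=\mathrm{id}$ and $f_{t+1}=f_t\circ f$, such that:
\begin{enumerate}[(i)]
\item For every $z\in\R^2$, the path $t\mapsto f_t(z)$ is a proper transverse trajectory of the orbit of $z$.
\item For every discrete collection of orbits, these trajectories form a system.
\end{enumerate}
If $G$ is a group as in Le Calvez's theorem that preserves $\F$, the maps $f_t$ can be chosen to commute with $G$.
\end{thmx}

No regularity or genericity is assumed, and $\F$ is not modified. By (i), for all $s<t$ the map $f_t\circ f_s^{-1}$ is a Brouwer homeomorphism with the same transverse foliation $\F$. Equivariance gives the following statement on surfaces.

\begin{corollary}\label{cor:surface}
Let $I$ be an isotopy of an oriented surface $M$ from the identity to $g$ that fixes a closed set $F$ pointwise. Let $\mathcal G$ be an oriented foliation of $M\setminus F$ such that each trajectory of $I$ in $M\setminus F$ is homotopic there, with fixed endpoints, to a positively transverse path. Then there is an isotopy of $M\setminus F$ from the identity to $g$ whose trajectories are positively transverse to $\mathcal G$ and homotopic to those of $I$. If $F$ is totally disconnected, it extends by the identity to an isotopy of $M$.
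\end{corollary}

On closed surfaces, this answers Connery-Grigg's question positively when the fixed set of the isotopy is totally disconnected, apart from one degenerate case (Remark \ref{rem:CG}). We do not know whether the extension to $M$ is possible for every $F$.

We turn to intersections. Order each leaf by its orientation, and read ``later'' as ``above''. A proper transverse trajectory of $O$ either crosses a given leaf $\phi$, passes above it, or passes below it. We set $\eta_O(\phi)=0$, $1$ or $-1$ accordingly. The function $\eta_O$ depends only on the orbit. We write $O\prec O'$ if $\eta_O\le\eta_{O'}$ and $\eta_O\ne\eta_{O'}$. Two orbits have a weak $\F$-transverse intersection exactly when they cross a common leaf and $\eta_O-\eta_{O'}$ takes both signs. Section \ref{sec:types} gives the details.

\begin{definition}\label{def:main}
Let $\{\Gamma_O\}_{O\in\OO}$ be a system.
\begin{itemize}
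\item It is \emph{minimal} if, for $O\neq O'$, the lines $\Gamma_O$ and $\Gamma_{O'}$ meet in exactly one point when $O$ and $O'$ have a weak $\F$-transverse intersection, and are disjoint otherwise.
\item An \emph{inversion} at a point $p$ is a pair $O\prec O'$ such that $\Gamma_O$ passes above or through $p$, while $\Gamma_{O'}$ passes below or through $p$. The system is \emph{tame} if it has finitely many inversions at each point.
\item It is \emph{coherent} with another system $\{\Gamma'_O\}_{O\in\OO}$ if, for some point $p$, the lines $\Gamma_O$ and $\Gamma'_O$ pass on the same side of $p$ for all but finitely many $O$. By local finiteness, this then holds for every $p$.
\end{itemize}
\end{definition}

\begin{thmx}\label{thmB}
Let $\OO$ be a discrete collection of orbits, finite or infinite, for which $\F$ is generic.
\begin{enumerate}[(i)]
\item A system for $\OO$ is coherent with a minimal system if and only if it is tame.
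\item If the leaf space of $\F$ is not Hausdorff, any two systems for $\OO$ are coherent. In that case $\OO$ has a minimal system if and only if the system of Theorem \ref{thmA} is tame.
\end{enumerate}
\end{thmx}

The hypothesis of (ii) excludes only the foliation by parallel lines, up to conjugacy. Finite systems are tame, so (i) contains the theorem of Schuback quoted above, in the form proved in \cite[Section 9]{S1}. Our proof is independent of his. We do not treat the representation by straight chords of a disk that he associates with the finite case.

The last result gives classes of tame collections, and shows that the finite theorem does not extend without a hypothesis.

\begin{thmx}\label{thmC}
The system of Theorem \ref{thmA} is tame in each of the following cases:
\begin{enumerate}[(i)]
\item $\OO$ is discrete and each leaf is crossed by finitely many orbits of $\OO$.
\item $\F$ and the isotopy are $G$-equivariant, and $\OO$ consists of all the lifts of finitely many periodic orbits of the map induced by $f$ on $\R^2/G$.
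\end{enumerate}
On the other hand, there are a map $f$ conjugate to a translation, a discrete collection $\{O_n\}_{n\ge0}$ and a generic transverse foliation with the following property. No $O_n$ has a weak $\F$-transverse intersection with $O_0$, but for any choice of transverse trajectories, $\Gamma_{O_0}$ meets all but finitely many of the $\Gamma_{O_n}$.
\end{thmx}

To prove Theorem \ref{thmA}, we map the region between each leaf $\phi$ and $f^{-1}(\phi)$ conformally onto a straight strip, and we move points along straight segments. Transversality then follows from the maximum principle. The use of conformal maps to make planar constructions depend continuously on parameters goes back to Kneser \cite{Kn}. For Theorem \ref{thmB}, we insert the lines one at a time by the classical removal of bigons (see for instance \cite{HS}), in an order that lets us push almost every line \emph{away} from a base point. This ordering is inspired by the chain condition on half-spaces in Sageev's construction \cite{Sa}.

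\section{Preliminaries}

\subsection{Planar foliations}
We recall standard facts, for which we refer to \cite{HR} and \cite[Section 2]{S1}. Every leaf of an oriented topological foliation $\F$ of the plane is a properly embedded line. We write $\phi_z$ for the leaf through $z$, and $[p,q]$ for the segment between two points of a leaf, in either order. Every such segment has arbitrarily small flow-box neighborhoods, and a flow box meets each leaf in at most one plaque. We identify a set of leaves with its union.

Write $\phi<\phi'$ if $\overline{L(\phi')}\subset L(\phi)$. A path $\gamma$ is \emph{positively transverse}, or simply \emph{transverse}, if $t\mapsto\phi_{\gamma(t)}$ is strictly increasing. A transverse path from $z$ to $z'$ meets exactly the leaves $\phi$ with $z\in\overline{R(\phi)}$ and $z'\in\overline{L(\phi)}$. Hence the leaves common to two transverse paths form an interval along each of them. The leaves met by an open transverse arc form a \emph{leaf domain}. It is an open subset of the leaf space homeomorphic to $\R$, and its union is a trivially foliated plane. A \emph{transverse line} is a proper transverse path defined on $\R$.

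By a theorem of Kaplan \cite{Ka}, every foliation of the plane is homeomorphic to the foliation by level curves of a harmonic function on a plane or a disk. In particular, it is conjugate to a smooth foliation of $\R^2$.

\subsection{Foliated Brouwer Theory}
An oriented foliation is a transverse foliation of $f$ if and only if every $z$ is joined to $f(z)$ by a transverse path \cite{LC04,LC05}. A proper transverse trajectory of an orbit $O$ is a transverse line containing $O$. The points of $O$ appear along it in their dynamical order. They tend to both ends of the line, because $O$ is closed and discrete. So all proper transverse trajectories of $O$ cross the same leaves.

\subsection{Conformal maps}\label{sec:conformal}
Let $\DD$ be the unit disk. The \emph{Riemann map} of a simply connected domain $\Omega\subsetneq\CC$ with base point $z_0$ is the conformal map $g:\Omega\to\DD$ with $g(z_0)=0$ and $g'(z_0)>0$. We use two theorems of Carath\'eodory.
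\begin{itemize}
\item \emph{Boundary extension} \cite[Theorem 14.18]{Ru}. Suppose that $\Omega$ omits an open set, so that it is bounded after a M\"obius transformation. Then $g$ extends continuously and injectively, with values in $\partial\DD$, to the boundary points near which $\Omega$ is one side of an embedded arc.
\item \emph{Kernel theorem} \cite[Theorem 1.8]{Po}. Suppose that each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$, and that each point of $\partial\Omega$ is a limit of points $w_n\notin\Omega_n$. Then the Riemann maps of $(\Omega_n,z_0)$ converge to $g$ locally uniformly on $\Omega$.
\end{itemize}
We also need the following form of Wolff's length--area estimate.

\begin{lemma}\label{lem:wolff}
Let $p\in\CC$ and $0<\delta<1$ satisfy $\sqrt\delta<|z_0-p|$ and $B(p,\delta)\not\subset\Omega$. Put $\lambda=2\pi/\sqrt{\log(1/\delta)}$. Then $\diam g(Y)\le2\lambda$ for every connected set $Y\subset\Omega\cap B(p,\delta)$.
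\end{lemma}

\begin{proof}
We may assume $\lambda<1$. Let $\ell(\rho)$ be the length of $g(\Omega\cap\partial B(p,\rho))$. The Cauchy--Schwarz inequality gives $\int_0^\infty\ell(\rho)^2\rho^{-1}d\rho\le2\pi^2$. So $\ell(\rho)\le\lambda$ for some $\rho\in(\delta,\sqrt\delta)$. The circle of radius $\rho$ is not contained in $\Omega$, since $\Omega$ is simply connected. It therefore meets $\Omega$ in crosscuts, and one of them separates $Y$ from $z_0$. The image of this crosscut lies in a closed disk of radius $\lambda$ centered on $\partial\DD$. The rest of $\DD$ is connected and contains $0$, so $g(Y)$ lies in this disk too.
\end{proof}

On a compact or parabolic Riemann surface, every bounded subharmonic function is constant. An open Riemann surface is parabolic if there are compactly supported functions, equal to $1$ on a fixed disk, with arbitrarily small Dirichlet integral \cite[Chapter IV]{AS}.

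Every connected oriented open surface has a parabolic complex structure. Indeed, exhaust it by compact subsurfaces $M_n$ whose boundaries have disjoint outer collars. Choose a metric in which the $n$-th collar is a union of flat cylinders of length $n$ and total circumference $1$. The function that equals $1$ on $M_n$ and decreases linearly to $0$ across the collar has Dirichlet integral $1/n$.

\section{Conformal coordinates on Brouwer strips}\label{sec:strips}

Fix a group $G$ as in Theorem \ref{thmA}, possibly trivial. Give $\R^2/G$ a compact or parabolic complex structure, and lift it. By uniformization, we may identify the oriented plane with $P=\CC$ or $P=\DD$, with $G$ acting conformally. The map $f$ and the foliation $\F$ are still only continuous. Unless stated otherwise, closures and boundaries are taken in $P$.

The \emph{Brouwer strip} of a leaf $\phi$ is
$$S_\phi:=\{z\in R(\phi)\mid f(z)\in L(\phi)\}.$$
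Its boundary is $\phi\cup f^{-1}(\phi)$, and its closure is homeomorphic to $[0,1]\times\R$ by the Schoenflies theorem. We will construct a harmonic function $u_\phi$ on $S_\phi$. The value $u_\phi(z)$ will be the time at which the trajectory of $z$ crosses $\phi$.

\subsection{A maximum principle}
When $P=\DD$, the ends of a strip could a priori carry harmonic measure. The dynamics and our choice of complex structure rule this out.

\begin{lemma}\label{lem:max}
Let $w$ be bounded and continuous on $\overline{S_\phi}$, and subharmonic on $S_\phi$. If $w\le0$ on $\partial S_\phi$, then $w\le0$ on $S_\phi$.
\end{lemma}

\begin{proof}
Replace $w$ by $\max(w,0)$ and extend it by $0$. This gives a bounded subharmonic function on $P$, and we must show that $m:=\sup w$ is zero. If $P=\CC$, then $w$ is constant and we are done.

Let $P=\DD$. The upper semicontinuous regularization $W$ of $\sup_{T\in G}w\circ T$ is bounded, subharmonic and $G$-invariant. It descends to $P/G$, so it is constant, equal to $m$.

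Fix a point $z_0$ and a leaf $\psi$ with $f(z_0)\in S_\psi$. Then $V=f^{-1}(S_\psi)$ is a neighborhood of $z_0$ contained in $R(\psi)$. Choose a closed round disk $B\subset L(\psi)$. Let $\omega$ be the harmonic function on $\DD\setminus B$ with boundary values $1$ on $\partial B$ and $0$ on the unit circle.

Suppose that $z\in V$ and $w(Tz)>0$. Then $z\in S_{\phi'}$, where $\phi'=T^{-1}\phi$. A transverse path through $z$, $f(z)$ and $f^2(z)$ crosses $\phi'$ before $\psi$, so $B\subset L(\phi')$. Thus $w\circ T$ vanishes on $B$, and the usual maximum principle gives $w\circ T\le m(1-\omega)$ on $\DD\setminus B$. It follows that $w(Tz)\le m(1-\omega(z))$ for all $z\in V$ and all $T\in G$. Hence $m=W(z_0)\le m(1-\omega(z_0))$. Since $\omega(z_0)>0$, we get $m=0$.
\end{proof}

\subsection{Straightening the strips}
Let $\Sigma=\{\zeta\in\CC\mid0\le\re\zeta\le1\}$.

\begin{lemma}\label{lem:unif}
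There is a homeomorphism $\Phi_\phi:\overline{S_\phi}\to\Sigma$, conformal on $S_\phi$, that maps $\phi$ onto $\{\re\zeta=0\}$ and $f^{-1}(\phi)$ onto $\{\re\zeta=1\}$. It is unique up to adding an imaginary constant. Both maps
$$p\mapsto\im\Phi_\phi(p)\qquad\text{and}\qquad p\mapsto\im\Phi_\phi(f^{-1}(p))$$
are increasing homeomorphisms from $\phi$ to $\R$.
\end{lemma}

\begin{proof}
A Riemann map of $S_\phi$ extends to a continuous bijection from $\overline{S_\phi}$ onto $\DD\cup A_0\cup A_1$. Here $A_0$ and $A_1$ are disjoint open arcs of the unit circle, the images of $\phi$ and $f^{-1}(\phi)$. This bijection is a homeomorphism, by invariance of domain applied to the doubles of the two bordered surfaces.

If the complement of $A_0\cup A_1$ in the circle contained an arc, the harmonic measure of that arc would contradict Lemma \ref{lem:max}. So the complement consists of two points, and $\DD\cup A_0\cup A_1$ is conformally equivalent to $\Sigma$ as required. The conformal automorphisms of $\Sigma$ that preserve each side are the vertical translations, which gives uniqueness.

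Orient $f^{-1}(\phi)$ by means of $f^{-1}$. Since $f$ preserves orientation, $S_\phi$ lies on the right of $\phi$ and on the left of $f^{-1}(\phi)$. Hence both lines are mapped to upward verticals.
\end{proof}

We put $u_\phi=\re\Phi_\phi$. The next lemma is the source of transversality.

\begin{lemma}\label{lem:mono}
If $\phi<\phi'$ and $z\in\overline{S_\phi}\cap\overline{S_{\phi'}}$, then $u_\phi(z)<u_{\phi'}(z)$.
\end{lemma}

\begin{proof}
Extend $u_{\phi'}$ by the value $1$ on $f^{-1}(R(\phi'))$. The result is continuous, positive and superharmonic on $R(\phi')$, which contains $\overline{S_\phi}$. So $w=u_\phi-u_{\phi'}$ is bounded and subharmonic on $S_\phi$. It is negative on $\phi$, and it vanishes on $f^{-1}(\phi)\subset f^{-1}(R(\phi'))$. By Lemma \ref{lem:max} and the strong maximum principle, $w<0$ on $S_\phi\cup\phi$. Finally, $f^{-1}(\phi)$ does not meet $\overline{S_{\phi'}}$.
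\end{proof}

\subsection{Dependence on the leaf}
Let $(\phi_s)_{s\in N}$ be the leaves met by a transverse arc parametrized by an open interval $N$. Write $S_s$ and $\Phi_s$ for $S_{\phi_s}$ and $\Phi_{\phi_s}$, and set
$$E=\{(s,z)\in N\times P\mid z\in\overline{S_s}\}.$$
We first describe $E$ near one of its points $(r,p)$.
\begin{enumerate}[(a)]
\item If $p\in S_r$, a transverse path from $p$ to $f(p)$ crosses $\phi_{r-\varepsilon}$ and $\phi_{r+\varepsilon}$ in its interior for some $\varepsilon>0$. So a fixed neighborhood of $p$ lies in $S_s$ for $|s-r|\le\varepsilon$.
\item If $p\in\phi_r$, then $f(p)\in L(\phi_{r+\varepsilon})$ for some $\varepsilon>0$. Take a flow box $B$ around $p$ with $f(B)\subset L(\phi_{r+\varepsilon})$, and with coordinates $(x,y)$ such that $\{x=s\}\subset\phi_s$. For $s$ near $r$ we have $S_s\cap B=\{x<s\}$ and $\overline{S_s}\cap B=\{x\le s\}$.
\item If $p\in f^{-1}(\phi_r)$, the same description holds with reversed inequalities in a box $B$ that is the preimage of a small flow box around $f(p)$.
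\end{enumerate}
Thus $E$ is a $3$-manifold with boundary $\{(s,z)\mid z\in\partial S_s\}$. By (a), after shrinking $N$ around any given parameter, there is a point $z_0$ lying in every $S_s$. We assume this, and normalize by $\im\Phi_s(z_0)=0$.

\begin{lemma}\label{lem:cont}
The map $(s,z)\mapsto(s,\Phi_s(z))$ is a homeomorphism from $E$ onto $N\times\Sigma$.
\end{lemma}

\begin{proof}
Let $g_s$ be the Riemann map of $(S_s,z_0)$, extended to $\overline{S_s}$. We first show that $(s,z)\mapsto g_s(z)$ is continuous at each $(r,p)\in E$.

The hypotheses of the kernel theorem hold as $s\to r$. Compact subsets of $S_r$ are handled by (a), and boundary points in $P$ by (b) and (c). Points outside $P$ lie in no $S_s$. This gives continuity when $p\in S_r$.

Let $p\in\partial S_r$ and $\varepsilon>0$. Choose $\delta$ as in Lemma \ref{lem:wolff} with $2\lambda<\varepsilon$, and a box $B\subset B(p,\delta)$ as in (b) or (c). For $s$ near $r$, the set $S_s\cap B$ is connected, differs from $B$, and is dense in $\overline{S_s}\cap B$. Hence $\diam g_s(\overline{S_s}\cap B)\le\varepsilon$. Fix $z'\in S_r\cap B$. For $s$ near $r$ and $z\in\overline{S_s}\cap B$, we get
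$$|g_s(z)-g_r(p)|\le2\varepsilon+|g_s(z')-g_r(z')|.$$
The last term tends to $0$ as $s\to r$, which proves continuity at $(r,p)$.

The arcs $A_0(s)=g_s(\phi_s)$ and $A_1(s)=g_s(f^{-1}(\phi_s))$ have the same two endpoints. Using a flow box, each compact arc of $\phi_r$ is a uniform limit of arcs of $\phi_s$ as $s\to r$. So each compact subset of $A_0(r)$ lies in $A_0(s)$ for $s$ near $r$. The same is true for $A_1$. Hence the two endpoints depend continuously on $s$.

Now $\Phi_s=\tau_s\circ g_s$, where $\tau_s$ maps $\DD\cup A_0(s)\cup A_1(s)$ conformally onto $\Sigma$, sends $A_0(s)$ to $\{\re\zeta=0\}$, and has $\tau_s(0)\in\R$. Up to a constant factor, $\tau_s$ is the logarithm of a M\"obius map that depends continuously on the two endpoints. So $(s,z)\mapsto(s,\Phi_s(z))$ is continuous. It is a bijection between $3$-manifolds that takes boundary onto boundary. By invariance of domain applied to the doubles, it is a homeomorphism.
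\end{proof}

\section{Transverse isotopies}

\subsection{Proof of Theorem \ref{thmA}}
For $t\in[0,1]$ and $p\in P$, put $\phi=\phi_p$ and define
\begin{equation}\label{eq:h}
h_t(p):=\Phi_\phi^{-1}\Bigl((1-t)\,\Phi_\phi(p)+t\,\Phi_\phi\bigl(f^{-1}(p)\bigr)\Bigr).
\end{equation}
This does not depend on the additive constant in $\Phi_\phi$, and $h_0=\mathrm{id}$, $h_1=f^{-1}$. By Lemma \ref{lem:cont}, $h_t(p)$ is continuous in $(t,p)$. For $T\in G$, the maps $\Phi_{T\phi}\circ T$ and $\Phi_\phi$ differ by a constant, so $h_t$ commutes with $G$.

A convex combination of two increasing homeomorphisms from $\phi$ to $\R$ is again one. So, by Lemma \ref{lem:unif},
\begin{equation}\label{eq:level}
h_t\text{ maps each leaf }\phi\text{ bijectively onto }\{z\in\overline{S_\phi}\mid u_\phi(z)=t\}.
\end{equation}
Fix $z\in P$. The leaves $\phi$ with $z\in\overline{S_\phi}$ are those met by a transverse path from $z$ to $f(z)$. They form a compact interval. On this interval, $\phi\mapsto u_\phi(z)$ is continuous by Lemma \ref{lem:cont} and strictly increasing by Lemma \ref{lem:mono}. It equals $0$ at $\phi_z$ and $1$ at $\phi_{f(z)}$. Hence for each $t\in[0,1]$ there is exactly one leaf $\psi(t,z)$ at which it takes the value $t$, and $\psi(t,z)$ is strictly increasing in $t$.

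Together with \eqref{eq:level}, this shows that $h_t$ is a bijection of $P$ and that $h_t^{-1}(z)\in\psi(t,z)$. Extend $h_t$ to be constant in $t$ for $t\le0$ and for $t\geq1$. Then $(t,p)\mapsto(t,h_t(p))$ is a continuous bijection of $\R\times P$, hence a homeomorphism by invariance of domain. Therefore
$$f_t:=h_t^{-1},\qquad t\in[0,1],$$
is an isotopy from the identity to $f$. It commutes with $G$, and all of its trajectories are transverse. We extend it by $f_{t+n}=f_t\circ f^n$ for $t\in[0,1]$ and $n\in\Z$.

Finally, let $K$ be compact. The arc $\{f_t(x)\}_{t\in[0,1]}$ meets $K$ only if $x$ lies in the compact set $\bigcup_{t\in[0,1]}h_t(K)$. This set contains finitely many points of any orbit, and of any discrete collection of orbits. This gives properness in (i) and local finiteness in (ii). \qed

\subsection{Isotopies on surfaces}

\begin{proof}[Proof of Corollary \ref{cor:surface}]
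Each component $U$ of $M\setminus F$ is preserved by $I$. It carries a foliation, so its universal cover is a plane. Lift $I$ to an isotopy from the identity to a map $f$, which commutes with the deck group. By hypothesis, each $z$ is joined to $f(z)$ by a path transverse to the lift of $\mathcal G$. So Theorem \ref{thmA} applies, and the isotopy that it provides descends to $U$. Its trajectories are homotopic to those of $I$, because their lifts have the same endpoints. Let $(g_t)_{t\in[0,1]}$ be the resulting isotopy of $M\setminus F$.

If $F$ is totally disconnected, each $p\in F$ has arbitrarily small compact neighborhoods $D$ with $\partial D\cap F=\varnothing$. The set $\bigcup_tg_t^{-1}(\partial D)$ is compact and does not contain $p$. So trajectories that start close enough to $p$ stay in $D$. Hence the extension by the identity is continuous in $(t,z)$. It is bijective for each $t$, so it is an isotopy.
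\end{proof}

\begin{remark}\label{rem:CG}
The question in \cite{CG} also requires the two isotopies to differ by a contractible loop in $\mathrm{Homeo}(M)$. Let $M$ be closed and connected, and let $F$ be totally disconnected. Our loop fixes $F$, and its other trajectories are contractible in $M\setminus F$. In genus at least two, every loop in $\mathrm{Homeo}(M)$ is contractible \cite{H66}. On the torus, the class of a loop is determined by the trajectory of one point \cite{H65}. On the sphere, it is determined by the induced loop of triples of distinct points \cite{Kn}, and we can take two of these points in $F$ if $\#F\ge2$. So the loop is contractible, except possibly when $M$ is the sphere and $F$ is a single point.
\end{remark}

\section{Types of lines and weak $\F$-transverse intersections}\label{sec:types}

Let $\Gamma$ be a transverse line and $C_\Gamma$ the leaf domain that it crosses. For $\phi\in C_\Gamma$, write $\Gamma(\phi)$ for the crossing point. All half-leaves that end on $\Gamma$ lie on one side of $\Gamma$, and all half-leaves that start on $\Gamma$ lie on the other. We say that $\Gamma$ \emph{passes above} the points of the first side and \emph{passes below} those of the second.

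A leaf $\phi\notin C_\Gamma$ lies on one side. We put $\Gamma(\phi)=+\infty$ if $\Gamma$ passes above it, and $\Gamma(\phi)=-\infty$ otherwise. In all cases, $\Gamma$ passes above $p$ if and only if $\Gamma(\phi_p)>p$. The \emph{type} of $\Gamma$ is the function $\eta_\Gamma$ on leaves that equals $0$ on $C_\Gamma$ and $\pm1$ where $\Gamma(\phi)=\pm\infty$.

Consider two transverse lines $\Gamma$ and $\Lambda$ such that the open interval $J=C_\Gamma\cap C_\Lambda$ is non-empty. Call a leaf \emph{positive} if $\eta_\Gamma>\eta_\Lambda$ on it, and \emph{negative} if $\eta_\Gamma<\eta_\Lambda$ on it. A \emph{limit leaf} of an end $e$ of $J$ is a limit, in the leaf space, of a sequence in $J$ that tends to $e$. It lies in $\partial J$.

\begin{lemma}\label{lem:ends}
At each end $e$ of $J$, exactly one of the following holds. This defines a number $s_e=s_e(\Gamma,\Lambda)$.
\begin{itemize}
\item $s_e=1$: the end has a positive limit leaf. In this case $\Gamma(\phi)>\Lambda(\phi)$ for $\phi$ near $e$.
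\item $s_e=-1$: the end has a negative limit leaf. In this case $\Gamma(\phi)<\Lambda(\phi)$ for $\phi$ near $e$.
\item $s_e=0$: the segments $[\Lambda(\phi),\Gamma(\phi)]$ leave every compact set as $\phi\to e$. In this case $e$ is an end of both $C_\Gamma$ and $C_\Lambda$.
\end{itemize}
Moreover, a positive leaf exists if and only if $s_e=1$ at some end, and a negative leaf exists if and only if $s_e=-1$ at some end.
\end{lemma}

\begin{proof}
Let $\psi\in\partial J$ be positive, and choose $p\in\psi$ with $\Lambda(\psi)<p<\Gamma(\psi)$. The points $q$ with $\Lambda(\phi_q)<q<\Gamma(\phi_q)$ form an open set. So this set contains an open transverse arc $\sigma$ through $p$. The leaves of $J$ meet $\sigma$ along an interval with endpoint $p$. As $q\to p$ in this interval, $\phi_q$ moves monotonically in $J$.

Suppose that $\phi_q$ converges to some $\phi_0\in J$. Take a compact flow box in $J$ around $[\Lambda(\phi_0),\Gamma(\phi_0)]$. It eventually contains $[\Lambda(\phi_q),\Gamma(\phi_q)]$, hence $q$. So it contains $p$, which is absurd. Thus $\phi_q$ tends to an end $e$. Near $e$ we have $\Gamma(\phi)>\Lambda(\phi)$, and the segments accumulate at $p$. A sequence of leaves converging to $\psi$ meets $\sigma$ at points tending to $p$, so $e$ is the only end that has $\psi$ as a limit leaf. Negative leaves are symmetric. This shows that the three cases exclude each other, and it proves the assertions about signs.

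Suppose next that the segments accumulate at a point $p$ as $\phi\to e$. Then $\phi_p$ is a limit leaf of $e$, so the two types do not both vanish on it. If they were both $1$ or both $-1$, the two lines would pass on the same side of a neighborhood of $p$, and no segment would meet this neighborhood. So $\phi_p$ is positive or negative, and the three cases are exhaustive. In the third case $\Gamma(\phi)$ and $\Lambda(\phi)$ tend to infinity, so $e$ is an end of both leaf domains.

It remains to show that if some leaf $\psi$ is positive, then some leaf of $\partial J$ is positive. Follow a path from $J$ to $\psi$, and let $\psi'\in\partial J$ be the leaf through its last point in $\overline J$. Near this point, $J$ fills one side of $\psi'$. So $\psi$ lies in the closed side $H$ of $\psi'$ that does not contain $J$. Each of our two lines meets $J$. If it misses $\psi'$, it therefore misses $H$, and its type is constant on $H$.

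One of the lines does miss $\psi'$. Say it is $\Lambda$, the other case being symmetric. Since $\psi$ is positive, $\eta_\Lambda=-1$ on $H$. If $\eta_\Gamma(\psi')=-1$, then also $\eta_\Gamma=-1$ on $H$, which is false at $\psi$. Hence $\psi'$ is positive.
\end{proof}

We record the consequences that will be used.
\begin{enumerate}[(T1)]
\item The numbers $s_e$ depend only on the two types. The types are equal if and only if $s_e=0$ at both ends.
\item If $\Gamma$ and $\Lambda$ are disjoint and $\Gamma(\phi)>\Lambda(\phi)$ on a common leaf, then $\eta_\Gamma\ge\eta_\Lambda$.
\item Two proper transverse trajectories of the same orbit $O$ meet arbitrarily near both ends of $J$. So they have the same type, denoted by $\eta_O$.
\end{enumerate}

\begin{definition}
Two transverse lines, or two orbits, have a \emph{weak $\F$-transverse intersection} if they cross a common leaf and the difference of their types takes both signs. Equivalently, $s_e=1$ at one end of $J$ and $s_e=-1$ at the other.
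\end{definition}

By (T2), two such lines always meet. So a minimal system realizes the least possible number of intersections for every pair of orbits.

\begin{remark}
This is the notion introduced in \cite{S1}. By \cite[Theorem A]{S1}, the ``top'' and ``bottom'' limit leaves of $O$ are those on which $\eta_O=1$ and $\eta_O=-1$, respectively. (Leaves are drawn pointing downwards there.) Conditions (L1)--(L4) of \cite[Definition 4.1]{S1} then list the ways in which $\eta_O\le\eta_{O'}$ can hold on the limit leaves of the forward end of $J$. So the relation $O\lesssim_LO'$ of that paper means $s_e(\Gamma_O,\Gamma_{O'})\le0$ at the forward end. Likewise $\lesssim_R$ corresponds to the backward end. Being strictly and oppositely ordered by these two relations is our definition.
\end{remark}

\section{Systems with minimal intersections}

Removing the bigons of an infinite family in an arbitrary order can fail in two ways. A line may be pushed infinitely often and disappear at infinity, or infinitely many lines may be pulled into a compact set. We avoid the first problem by fixing the lines one at a time. We avoid the second by pushing each line in a single, well-chosen direction.

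Theorem \ref{thmB} is invariant under conjugacy, so in this section we assume that $\F$ is smooth. A family of transverse lines is \emph{taut} if the following hold. The lines are smooth, and no three of them share a point. Two of them cross exactly once, with distinct tangents, if they have a weak $\F$-transverse intersection, and they are disjoint otherwise. We use the symbol $\prec$ for lines as we do for orbits.

\subsection{Technical lemmas for the proof of Theorem \ref{thmB}}

\subsubsection*{Inserting a line by pushing in one direction}

\begin{lemma}\label{lem:insert}
Let $\Lambda_1,\dots,\Lambda_k$ be a taut family, with $k\geq 0$. Let $\Gamma$ be a transverse line such that $\Gamma\prec\Lambda_j$ holds for no $j$. Then there is a transverse line $\Lambda$ of the same type as $\Gamma$, with $\Lambda(\phi)\ge\Gamma(\phi)$ for all $\phi$, such that $\Lambda_1,\dots,\Lambda_k,\Lambda$ is taut.

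Symmetrically, if $\Lambda_j\prec\Gamma$ holds for no $j$, the same conclusion holds with $\Lambda(\phi)\le\Gamma(\phi)$.
\end{lemma}

\begin{proof}
We prove the first statement. Choose smooth coordinates $C_\Gamma\cong\R\times\R$ in which the leaves are vertical and the second coordinate is Euclidean arc length along the oriented leaves. Then $\Gamma$ is the graph of a continuous function $\gamma$. The set $\Lambda_j\cap C_\Gamma$ is the graph of a smooth function $\lambda_j$ over the interval $J_j=C_\Gamma\cap C_{\Lambda_j}$. We discard the indices with $J_j=\varnothing$.

Consider another continuous graph over $C_\Gamma$. If the vertical segments joining it to $\Gamma$ leave every compact subset of the plane at both ends, then it is a transverse line, and it has the type of $\Gamma$ by (T1). In particular, moving a transverse line by a bounded vertical distance preserves both properness and type.

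\smallskip
\emph{Step 1: the ends.} For each end $e$ of $C_\Gamma$, let $A_e$ be the set of indices $j$ such that $e$ is an end of $J_j$ with $s_e(\Gamma,\Lambda_j)=0$. Choose a continuous function $\gamma_1\ge\gamma$ that equals the maximum of $\gamma$ and the $\lambda_j$, $j\in A_e$, near each end $e$. By Lemma \ref{lem:ends} and the previous paragraph, its graph is a transverse line of the type of $\Gamma$.

Next choose a smooth $\gamma_2$ with $\gamma_1<\gamma_2<\gamma_1+1$. By Sard's theorem, after adding a small positive constant, its graph is in \emph{general position}: it is nowhere tangent to any $\Lambda_j$, and it avoids the points where two of them cross.

Near an end $e$ of $J_j$, the function $\gamma_2-\lambda_j$ is negative if $s_e(\Gamma,\Lambda_j)=-1$, and positive otherwise. So it has finitely many zeros, all simple. If $s_e=-1$ at one end, then $s_e=1$ at the other, since otherwise Lemma \ref{lem:ends} would give $\Gamma\prec\Lambda_j$. Thus there are two possibilities:
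\begin{itemize}
\item $\Gamma$ and $\Lambda_j$ have a weak $\F$-transverse intersection, and $\gamma_2-\lambda_j$ has opposite signs near the two ends;
\item they have none, and $\gamma_2-\lambda_j$ is positive near both ends.
\end{itemize}

\smallskip
\emph{Step 2: the bigons.} Consider the smooth functions $\lambda\ge\gamma_2$ that agree with $\gamma_2$ outside a compact interval and whose graph is in general position. Choose one that minimizes the total number of zeros of the functions $\lambda-\lambda_j$. We claim that $\lambda-\lambda_j$ has one zero in the first case above and none in the second. The graph $\Lambda$ of $\lambda$ then proves the lemma.

Suppose that the claim fails for some $j$. In either case there are consecutive zeros $a<b$ of $\lambda-\lambda_j$ with $\lambda<\lambda_j$ on $(a,b)$. The two graphs over $[a,b]$ bound a compact disk $D$, whose two corners lie on no other $\Lambda_l$.

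Increase $\lambda$ on a small neighborhood of $[a,b]$ to a smooth function $\tilde\lambda$ that exceeds $\lambda_j$ there. We take $\tilde\lambda=\lambda_j+\delta$ on $[a,b]$ away from the endpoints, with $\delta>0$ small, and we keep the two connecting pieces close to the corners. For small $\delta$, the new graph is in general position. It has two fewer intersections with $\Lambda_j$.

For $l\ne j$, the new arc meets $\Lambda_l$ as many times as the upper side of $D$ does, which is at most once. If it does meet it, then $\Lambda_l$ enters $D$ through the upper side. Being proper, $\Lambda_l$ must leave $D$, and it can only do so through the lower side. So the old arc met $\Lambda_l$ too. The total number of zeros has decreased, a contradiction.
\end{proof}

\subsubsection*{Ordering a tame system}
Let $\{\Gamma_O\}_{O\in\OO}$ be a system, and fix a point $o$ that lies on none of its lines. Split $\OO=\OO^+\sqcup\OO^-$ according to whether $\Gamma_O$ passes above or below $o$.

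\begin{lemma}\label{lem:order}
If the system is tame, there are an enumeration $O_1,O_2,\dots$ of $\OO$ and an integer $k$ such that, for all $n<m$:
\begin{enumerate}[(i)]
\item if $m\le k$ or $O_m\in\OO^+$, then $O_m\not\prec O_n$;
\item if $m>k$ and $O_m\in\OO^-$, then $O_n\not\prec O_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a strict partial order $\lhd$ on $\OO$ as follows. On $\OO^+$ it is $\prec$, on $\OO^-$ it is the reverse of $\prec$, and orbits in different parts are incomparable.

Each $O'$ has finitely many predecessors for $\lhd$. To see this, let $O'\in\OO^+$ and choose $p\in\Gamma_{O'}$. Finitely many lines meet the straight segment from $o$ to $p$, so $\Gamma_O$ passes above $p$ for all but finitely many $O\in\OO^+$. If such an $O$ satisfies $O\prec O'$, then $(O,O')$ is an inversion at $p$, and there are finitely many of these. The case of $\OO^-$ is symmetric.

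Let $\OO_0$ consist of the orbits that occur in an inversion at $o$, together with all their predecessors for $\lhd$. This set is finite, say with $k$ elements. List it first, in an order that extends $\prec$. Then list the remaining orbits in an order that extends $\lhd$. This is possible because $\OO$ is countable and predecessor sets are finite.

For $m\le k$, (i) holds by construction. Let $m>k$ and $O_m\in\OO^+$, and suppose that $O_m\prec O_n$ with $n<m$. If $O_n\in\OO^-$, then $(O_m,O_n)$ is an inversion at $o$, contradicting $O_m\notin\OO_0$. If $O_n\in\OO^+$, then $O_m\lhd O_n$. For $n\le k$ this contradicts $O_m\notin\OO_0$, and for $n>k$ it contradicts the choice of order. This proves (i), and (ii) is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\subsubsection*{Tameness is sufficient}
Let $\{\Gamma_O\}$ be a tame system, enumerated as in Lemma \ref{lem:order}. Apply Lemma \ref{lem:insert} successively to $\Gamma_{O_1},\Gamma_{O_2},\dots$, pushing up in case (i) and down in case (ii). We obtain a taut family $\{\Lambda_O\}_{O\in\OO}$ in which $\Lambda_O$ has type $\eta_O$.

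Let $H_O$ be the closed side of $\Gamma_O$ that does not contain $o$. A disk that contains $o$ and misses $\Gamma_O$ also misses $H_O$. So the family $\{H_O\}$ is locally finite. Apart from the first $k$ lines, each $\Gamma_O$ has been pushed into $H_O$, and thus
\begin{equation}\label{eq:away}
[\Gamma_O(\phi),\Lambda_O(\phi)]\subset H_O\qquad\text{for all }\phi\in C_{\Gamma_O}.
\end{equation}
In particular, $\{\Lambda_O\}$ is locally finite.

It remains to make the lines pass through the orbits. For $x\in O\in\OO$, let $\alpha_x=[x,\Lambda_O(\phi_x)]$. An orbit meets each leaf at most once and $\F$ is generic, so these segments lie on pairwise distinct leaves. For fixed $O$ they form a locally finite family, because $\Gamma_O$ and $\Lambda_O$ have the same type. By \eqref{eq:away}, the family of all the $\alpha_x$ is locally finite too.

We can therefore choose pairwise disjoint flow-box neighborhoods of the $\alpha_x$ that form a locally finite family. Sliding along the plaques inside each box gives a homeomorphism $\theta$ of the plane that preserves each oriented leaf and sends $\Lambda_O(\phi_x)$ to $x$ for every $x\in O\in\OO$. The lines $\Gamma^*_O=\theta(\Lambda_O)$ form a minimal system.

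Finally, $\Gamma^*_O$ passes above $\theta(o)$ exactly when $\Lambda_O$ passes above $o$, and likewise for below. For all but finitely many $O$, this is the side on which $\Gamma_O$ passes both $o$ and $\theta(o)$. So the two systems are coherent.

\subsubsection*{Tameness is necessary}
Let $\{\Gamma_O\}$ be coherent with a minimal system $\{\Gamma^*_O\}$. Fix a point $p$ and put $\phi=\phi_p$. Only finitely many orbits $O$ fail to have $\Gamma_O$ and $\Gamma^*_O$ passing strictly on the same side of $p$. Choose a segment $[a,b]\subset\phi$, with $a\le p\le b$, that contains $\Gamma_O^*\cap\phi$ for each of these orbits.

Let $(O,O')$ be an inversion of $\{\Gamma_O\}$ at $p$. Then $0\le\eta_O(\phi)\le\eta_{O'}(\phi)\le0$, so both orbits cross $\phi$. The lines $\Gamma^*_O$ and $\Gamma^*_{O'}$ are disjoint. By (T2) and the choice of $[a,b]$,
$$a\le\Gamma^*_O(\phi)<\Gamma^*_{O'}(\phi)\le b.$$
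Finitely many lines of $\{\Gamma_O^*\}$ meet $[a,b]$, so there are finitely many inversions at $p$. This completes the proof of (i).

\subsubsection*{Coherence}
Suppose that two systems $\{\Gamma_O\}$ and $\{\Gamma'_O\}$ are not coherent. After exchanging them if necessary, there are a point $o$ and distinct orbits $O_n$ such that $\Gamma_{O_n}$ passes above $o$ and $\Gamma'_{O_n}$ passes below $o$. By local finiteness, the same holds at any point $p$ for large $n$. Both lines have type $\eta_{O_n}$, so $\eta_{O_n}(\phi_p)=0$ for large $n$. Thus any two leaves lie in a common leaf domain, and the leaf space is Hausdorff. Together with (i), this proves (ii). \qed

\begin{remark}
Genericity cannot be dropped. Let $\F$ be vertical. Let $\rho$ be supported in the disks of radius $1/4$ centered on $\Z\times\{0\}$, and act as a half-turn on the concentric disks of radius $1/8$. Put $f(z)=\rho(z)+(1,0)$. The orbits of $(0,1/8)$ and $(0,-1/8)$ have the same type. They lie on the same leaves in alternating order, so their transverse trajectories meet infinitely often.

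However, genericity can always be achieved without changing the combinatorics. Given a system, choose for each $x\in O\in\OO$ a nearby point $y_x\in\Gamma_O$, so that the $y_x$ lie on distinct leaves. Let $\theta$ be a homeomorphism, supported in small disjoint disks around the points $x$, with $\theta(y_x)=x$. Being joined by a transverse path is an open condition on pairs of points. So $\theta(\F)$ is a transverse foliation of $f$ if the disks are small enough. It is generic for $\OO$. The system $\{\theta(\Gamma_O)\}$ has the same weak intersections as $\{\Gamma_O\}$, and it is tame if $\{\Gamma_O\}$ is.
\end{remark}

\section{Proof of Theorem \ref{thmC}}

We saw that both orbits of an inversion at $p$ cross $\phi_p$. This proves case (i).

\subsection{Lifts of periodic orbits}
In case (ii), the union of $\OO$ is the preimage of a finite subset of $P/G$, so $\OO$ is discrete. We use the complex structure of Section \ref{sec:strips}. The group $G$ permutes the lines $\Gamma_O$ given by Theorem \ref{thmA}. For $x\in O$, there are $q\ge1$ and $T\in G\setminus\{\mathrm{id}\}$ with $f^q(x)=Tx$. Then $Tf_t(x)=f_{t+q}(x)$, so $T$ shifts $\Gamma_O$ along itself.

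\begin{claim}\label{claim:periodic}
If two lines $\Gamma,\Gamma'$ of this system cross a common leaf and $s_e(\Gamma,\Gamma')=0$ at one end $e$, then they have the same type.
\end{claim}

\begin{proof}
By Lemma \ref{lem:ends}, the leaf domains $C=C_\Gamma$ and $C'=C_{\Gamma'}$ share a terminal interval $J^+$ at $e$. Choose $T,T'\in G$ that shift $\Gamma$ and $\Gamma'$, respectively, towards $e$. Each of them maps $J^+$ onto a terminal subinterval of $J^+$.

We first show that $T$ and $T'$ commute. If not, then $P=\DD$, and $T,T'$ are non-commuting elements of a torsion-free Fuchsian group. So they have no common fixed point on the unit circle. Let $\xi=\lim T^{-n}(0)$ and $\xi'=\lim T'^{-n}(0)$. The closure of $\Gamma'$ in the closed disk meets the circle only at fixed points of $T'$. Hence $T^{-n}\Gamma'$ converges uniformly to $\xi$, and so does one of its two sides.

A leaf $\phi\in J^+$ crosses every $T^{-n}\Gamma'$ with $n\geq 0$, because $T^n\phi\in J^+$. Thus one of its half-leaves lies in that small side, and one end of $\phi$ converges to $\xi$. By symmetry, one end of $\phi$ converges to $\xi'\ne\xi$. The same applies to $T\phi$, so $T$ preserves $\{\xi,\xi'\}$. Then $T$ fixes $\xi'$, a contradiction.

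For every terminal subinterval $J'$ of $J^+$ we have $C=\bigcup_nT^{-n}J'$. Taking $J'=J^+$ and $J'=T'J^+$, commutation gives $T'C=C$. So $C'=\bigcup_nT'^{-n}J^+\subset C$, and $C=C'$ by symmetry.

The group $H=\langle T,T'\rangle$ is abelian and torsion-free, so it is isomorphic to $\Z$ or $\Z^2$. In the first case, a non-trivial element of $H$ shifts both lines. It permutes the segments $[\Gamma(\phi),\Gamma'(\phi)]$, which therefore leave every compact set at both ends. The types agree by (T1).

In the second case, view $C$ as a subset of $P$. The surface $C/H$ has fundamental group $\Z^2$, so it is compact. It is then open and closed in $P/H$. Hence $C=P$, and both types vanish identically.
\end{proof}

By (T2), the two lines of an inversion meet. The union of all the lines is $G\cdot K$ for some compact set $K$, and finitely many lines meet $K$. So the pairs of lines that meet fall into finitely many $G$-orbits.

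Fix such a pair with $O\prec O'$. By Claim \ref{claim:periodic} and Lemma \ref{lem:ends}, we have $\Gamma_O(\phi)<\Gamma_{O'}(\phi)$ near both ends of the common interval. Hence the set $Z$ of points at which $(O,O')$ is an inversion is relatively compact. The pair $(TO,TO')$ is an inversion at $p$ exactly when $T^{-1}p\in Z$, and this holds for finitely many $T\in G$. So the system is tame.

\begin{remark}
The resulting minimal system cannot always be $G$-invariant. Let $\F$ be vertical, $f(x,y)=(x+2,y)$, and let $G$ be generated by $T(x,y)=(x+3,y)$. The set $\Z\times\{0\}$ consists of two orbits of the same type, which $T$ exchanges. An invariant system consists of the graphs of $\gamma(x)$ and $\gamma(x-3)$, with $\gamma$ of period $6$. Their difference changes sign under $x\mapsto x+3$, so the graphs meet.
\end{remark}

\subsection{A discrete collection with no minimal position}
Consider
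$$f(x,y)=\bigl(x+\sin^2\pi y,\ y+1\bigr)\qquad\text{and}\qquad\xi(x,y)=x-e^{-y}.$$
The map $f$ is conjugate to a translation, since it takes each horizontal line to the one a unit higher and preserves orientation. The pair $(\xi,y)$ is a global coordinate system, and $\xi\circ f>\xi$. So the level lines of $\xi$, suitably oriented, form a transverse foliation $\F$. In these coordinates, transverse paths are graphs of continuous functions of $\xi$.

Take the orbits
$$O_0=\{(j,\,j+\tfrac12)\mid j\in\Z\},\qquad O_n=\{(e^n+a_n,\,j)\mid j\in\Z\}\quad(n\ge1).$$
We choose the numbers $a_n\in(0,1)$ inductively, each outside a countable set, so that $\F$ is generic. The collection is discrete. The orbit $O_0$ crosses every leaf, and $O_n$ crosses the leaves $\xi<e^n+a_n$. The end $\xi\to-\infty$ of the common interval has no limit leaf, so $O_0$ and $O_n$ have no weak $\F$-transverse intersection.

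Any transverse trajectory of $O_0$ is a graph $y=\gamma(\xi)$ over all of $\R$. The point $(e^n+a_n,-n)\in O_n$ has $\xi=a_n\in(0,1)$. So it satisfies $y<\gamma(\xi)$ as soon as $n>\max_{[0,1]}|\gamma|$. On the other hand, $\xi$ is bounded and $y\to+\infty$ along the forward part of $O_n$, so $y>\gamma(\xi)$ eventually holds there. For all such $n$, every transverse trajectory of $O_n$ therefore meets the chosen trajectory of $O_0$. This completes the proof of Theorem \ref{thmC}. \qed

\begin{thebibliography}{Ham66}

\bibitem[AS60]{AS} L. V. Ahlfors and L. Sario, \emph{Riemann surfaces}, Princeton University Press, 1960.

\bibitem[Bro12]{Br} L. E. J. Brouwer, \emph{Beweis des ebenen Translationssatzes}, Math. Ann. \textbf{72} (1912), 37--54.

\bibitem[CG21]{CG} D. Connery-Grigg, \emph{Hamiltonian Floer theory on surfaces}, arXiv:2102.11231.

\bibitem[HR57]{HR} A. Haefliger and G. Reeb, \emph{Vari\'et\'es (non s\'epar\'ees) \`a une dimension et structures feuillet\'ees du plan}, Enseign. Math. (2) \textbf{3} (1957), 107--125.

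\bibitem[Ham65]{H65} M.-E. Hamstrom, \emph{The space of homeomorphisms on a torus}, Illinois J. Math. \textbf{9} (1965), 59--65.

\bibitem[Ham66]{H66} M.-E. Hamstrom, \emph{Homotopy groups of the space of homeomorphisms on a $2$-manifold}, Illinois J. Math. \textbf{10} (1966), 563--573.

\bibitem[Han99]{Ha} M. Handel, \emph{A fixed-point theorem for planar homeomorphisms}, Topology \textbf{38} (1999), 235--264.

\bibitem[HS85]{HS} J. Hass and P. Scott, \emph{Intersections of curves on surfaces}, Israel J. Math. \textbf{51} (1985), 90--120.

\bibitem[Kap48]{Ka} W. Kaplan, \emph{Topology of level curves of harmonic functions}, Trans. Amer. Math. Soc. \textbf{63} (1948), 514--522.

\bibitem[Kne26]{Kn} H. Kneser, \emph{Die Deformationss\"atze der einfach zusammenh\"angenden Fl\"achen}, Math. Z. \textbf{25} (1926), 362--372.

\bibitem[LC04]{LC04} P. Le Calvez, \emph{Une version feuillet\'ee du th\'eor\`eme de translation de Brouwer}, Comment. Math. Helv. \textbf{79} (2004), 229--259.

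\bibitem[LC05]{LC05} P. Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{102} (2005), 1--98.

\bibitem[LCT18]{LCT} P. Le Calvez and F. A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. \textbf{212} (2018), 619--729.

\bibitem[Pom92]{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Rud87]{Ru} W. Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem[Sag95]{Sa} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\bibitem[Sch25a]{S1} N. Schuback, \emph{Refined methods in Foliated Brouwer Theory}, arXiv:2510.17616.

\bibitem[Sch25b]{S2} N. Schuback, \emph{A foliated viewpoint on homotopy Brouwer theory}, arXiv:2512.07510.

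\bibitem[Sch26]{S3} N. Schuback, \emph{An index theory for transverse trajectories}, arXiv:2601.15651.

\end{thebibliography}

\end{document}
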